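\documentclass[a4paper,11pt,DIV=14,parskip=half-,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\hsd}{\mathscr{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\net}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dfn}{\vcentcolon=}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Genus, area and Morse index of the Schulz--Wiygul minimal surfaces in the three-dimensional sphere}
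\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\geq2$, Schulz and Wiygul constructed a closed, embedded minimal surface in the round three-sphere whose genus is either $2n$ or $2n-2$. They conjectured that its genus is $2n$ and that its Morse index is $4n+5$. We prove the first conjecture for all $n$ and the second for all sufficiently large $n$, in which case the nullity is $6$. We also show that the surfaces converge to the union of the equatorial sphere and the Clifford torus, compute their area to first order in $1/n$, and determine their full symmetry group for all $n\geq3$.
\end{abstract}

\section{Introduction}

The round sphere $\Sp^3$ contains closed, embedded minimal surfaces of every genus, as shown by Lawson \cite{Lawson}. Up to congruence, the equatorial sphere $\Sp^2$ and the Clifford torus $\T^2$ are the only ones of genus $0$ and $1$, by theorems of Almgren \cite{Almgren} and Brendle \cite{Brendle}. Equivariant min-max methods produce further examples, including some of low genus, but they give limited information about the result. Topology may be lost in the limit, and the Morse index is controlled only among symmetric variations.

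The Morse index is in fact known for few examples. It equals $1$ for $\Sp^2$ and $5$ for $\T^2$ (see \cite{Urbano}). Kapouleas and Wiygul \cite{KW} proved that the Lawson surface $\xi_{g,1}$ has index $2g+3$ and nullity $6$ for $g\geq2$, and Karpukhin and Schulz \cite{KS} recently obtained the same conclusion from a smaller symmetry group. Kapouleas and Zou \cite{KZ} treated certain doublings of $\Sp^2$ of large genus. For an arbitrary orientable example of genus $g\geq2$, Carlotto \cite{Carlotto} has proved the lower bound $5+\lceil2g/3\rceil$.

This article concerns the surfaces found by Schulz and Wiygul \cite{SW} by a min-max procedure. Given $2\leq n\in\N$, let $\net_n\subset\Sp^2$ be the union of the equator and $n$ equally spaced meridians, and let $\G_n$ be the group of order $8n$ defined in \eqref{eqn:group}. We call $\Gamma_n\subset\Sp^3$ \emph{admissible} if it is a closed, embedded, $\G_n$-invariant minimal surface such that
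\[
\net_n\subset\Gamma_n,\qquad 1\leq\operatorname{genus}(\Gamma_n)\leq2n,\qquad \hsd^2(\Gamma_n)<2\pi^2+4\pi+\tfrac1{25}.
\]
By \cite[Theorem 1.1]{SW} an admissible surface exists for every $n\geq2$. That theorem also states that its genus is $2n$ or $2n-2$, that its area exceeds $2\pi^2$, that $\G_n$ is its full symmetry group if $n\geq4$, and that its Morse index is at least $4n-1$. We sharpen each of these statements, for every admissible surface.

\begin{theorem}\label{thm:main}
For each $2\leq n\in\N$ let $\Gamma_n\subset\Sp^3$ be any admissible surface.
\begin{enumerate}[label={\normalfont(\roman*)},nosep]
\item\label{main-genus} The genus of $\Gamma_n$ is equal to $2n$, and $\Gamma_n\cap\Sp^2=\net_n$.
\item\label{main-area} As $n\to\infty$, the surfaces $\Gamma_n$ converge to $\Sp^2\cup\T^2$ in the sense of varifolds, and
\[
\hsd^2(\Gamma_n)=2\pi^2+4\pi-\frac{4\pi\log2}{n}+o\Bigl(\frac1n\Bigr).
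\]
\item\label{main-symmetry} The full symmetry group of $\Gamma_n$ is $\G_n$ for all $n\geq3$.
\item\label{main-lower} The Morse index of $\Gamma_n$ is at least $4n+2$.
\item\label{main-index} There is a universal $n_0\in\N$ such that $\Gamma_n$ has Morse index $4n+5$ and nullity $6$ for all $n\geq n_0$.
\end{enumerate}
\end{theorem}

Statement \ref{main-genus} confirms the conjecture on the genus made in \cite[\S\,1]{SW}. Statement \ref{main-index} confirms \cite[Conjecture 5.8]{SW} for all but finitely many $n$, and shows that all Jacobi fields then come from rotations of $\Sp^3$. The number $n_0$ is obtained by compactness and is not explicit. We do not determine the index for $n<n_0$, nor do we decide whether $\Gamma_2$ is the Lawson surface $\xi_{2,2}$, as is expected in \cite{SW}.

Statements \ref{main-genus} and \ref{main-symmetry} are proven in Section~\ref{sec:structure}. They rest on the two-piece property of Ros \cite{Ros}, combined in the second case with a count of umbilics as in \cite[\S\,5.2]{SW}. In Section~\ref{sec:asymptotics} we show that for large $n$ the two circles of $\Sp^2\cap\T^2$ are replaced by Scherk towers, and we prove \ref{main-area}. The corresponding area expansion for $\xi_{g,1}$ is due to Heller, Heller and Traizet \cite{HHT}, who used integrable systems.

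Section~\ref{sec:index} treats the index. As in \cite{KZ}, we split the spectrum by symmetry and compare it with the spectra of the limiting pieces, although here no gluing construction is available to describe the surfaces. We use the Gauss map and partitioning arguments of Montiel and Ros \cite{MR}, and we reduce quasiperiodic problems to a half period, as Wiygul \cite{Wiygul} does for saddle towers. These arguments leave one double eigenvalue undecided. It corresponds to tilting the torus against the sphere and tends to zero. Its sign turns out to be that of $1-\log2$.

\section{Structure of equivariant minimal surfaces}\label{sec:structure}

We write points of $\R^4=\C\times\R^2$ as $x=(z,x_3,x_4)$ with $z=x_1+ix_2$, denote the standard basis by $e_1,\ldots,e_4$, and use spherical coordinates
\[
z=\cos\theta_3\cos\theta_2\,e^{i\theta},\qquad x_3=\cos\theta_3\sin\theta_2,\qquad x_4=\sin\theta_3.
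\]
In $\Sp^3$ we have $\Sp^2=\{x_4=0\}$, $\Sp^1=\{x_3=x_4=0\}$, $\Sp^1_\perp=\{z=0\}$ and $\T^2=\{|z|^2=\frac12\}$. The \emph{poles} are $\pm e_3$. The \emph{meridians} are the $n$ great circles through the poles and the points $(e^{i\pi m/n},0,0)$ with $m\in\Z$; together with $\Sp^1$ they form $\net_n$. The group $\G_n$ is generated by
\begin{align}\label{eqn:group}
\sigma(x)&=(z,-x_3,-x_4),&\varrho(x)&=(\bar z,x_3,-x_4),&\mu(x)&=(e^{i\pi/n}\bar z,x_3,x_4).
\end{align}
We set $\tau\dfn\mu\varrho$, so that $\tau(x)=(e^{i\pi/n}z,x_3,-x_4)$. The \emph{mirrors} are the great spheres fixed by the conjugates of $\mu$.

An admissible surface $\Gamma=\Gamma_n$ is connected and has a unit normal $\nu$. It is tangent to $\Sp^2$ at every vertex of $\net_n$. Evaluating at $e_1$ and $e_3$ gives
\begin{align}\label{eqn:normal}
\nu\circ\sigma&=-\sigma\nu,&\nu\circ\varrho&=-\varrho\nu,&\nu\circ\mu&=\mu\nu.
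\end{align}
In particular $\Gamma$ meets the mirrors orthogonally. We denote its second fundamental form by $A$.

\subsection{Genus}

The \emph{two-piece property} \cite{Ros} states that if $\Sigma\subset\Sp^3$ is a closed, embedded minimal surface and $S\neq\Sigma$ is a great sphere, then $\Sigma\setminus S$ has exactly two connected components. Theorem~\ref{thm:main}\,\ref{main-genus} is part of the following consequence.

\begin{lemma}[Intersection with the equatorial sphere]\label{lem:genus}
Every admissible surface $\Gamma$ has genus $2n$ and satisfies $\Gamma\cap\Sp^2=\net_n$. The sets $\Gamma^\pm\dfn\Gamma\cap\{\pm x_4>0\}$ are annuli. If $n\geq3$, then $\Gamma\cap\Sp^1_\perp=\{\pm e_3\}$.
\end{lemma}

\begin{proof}
The set $\mathcal N=\Gamma\cap\Sp^2$ is the nodal set of the eigenfunction $x_4\not\equiv0$. By \cite{Cheng} it consists of finitely many circles and a finite graph whose vertices have even degree at least $4$. The poles have degree at least $2n$, and there are $2n$ further vertices on $\Sp^1$. Hence
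\[
\chi(\mathcal N)=\sum_{\text{vertices }p}\bigl(1-\tfrac12\deg p\bigr)\leq2-4n,
\]
with equality only if $\mathcal N$ is the disjoint union of $\net_n$ and some circles. The surfaces $\Gamma^\pm$ are exchanged by $\sigma$ and are connected by the two-piece property. From $\chi(\Gamma)=\chi(\mathcal N)+2\chi(\Gamma^+)$ we obtain
\begin{align}\label{eqn:genus}
\operatorname{genus}(\Gamma)\geq2n-\chi(\Gamma^+).
\end{align}

Suppose that $\Gamma^+$ is a disc. The rotation $\tau^2$ acts on it as an orientation-preserving conformal map of order $n\geq2$, so it has exactly one fixed point there. This point lies on $\Sp^1_\perp$. The map $\sigma\varrho$ preserves $\Gamma^+$ and $\Sp^1_\perp$, so it fixes the point, which must therefore be $e_4$. By \eqref{eqn:normal} the vector $\nu(e_4)\perp e_4$ is fixed by both $\tau^2$ and $\sigma\varrho$. The first condition gives $\nu(e_4)=\pm e_3$, which contradicts the second.

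Thus $\chi(\Gamma^+)\leq0$. Since the genus is at most $2n$, equality holds in \eqref{eqn:genus}, the genus is $2n$, and $\Gamma^+$ is an annulus. The group $\G_n$ permutes the $4n$ triangles of $\Sp^2\setminus\net_n$ transitively. If $\mathcal N\setminus\net_n$ contained one circle, it would contain at least $4n$, and each would contribute an end to $\Gamma^+$. Hence $\mathcal N=\net_n$.

Finally, a point of $\Gamma\cap\Sp^1_\perp$ other than the poles lies in $\Gamma^\pm$ and is fixed by $\tau^2$. A conformal automorphism of an annulus of order $n\geq3$ has no fixed points.
\end{proof}

\subsection{Full symmetry group}

\begin{lemma}[Umbilics]\label{lem:umbilics}
Let $n\geq3$. The poles and at least $2n$ points of $\Sp^1$ are umbilics of $\Gamma$. The umbilics outside $\Sp^1\cup\{\pm e_3\}$ form at most one $\G_n$-orbit.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:genus} and \cite[Proposition 1.5]{Lawson} there are $8n-4$ umbilics, counted with multiplicity. Each pole lies on $n$ great circles contained in $\Gamma$, so its multiplicity is at least $n-2$. At the $2n$ points where $\Sp^1$ meets a mirror, the direction of $\Sp^1$ is both asymptotic and principal, so $A=0$. This leaves at most $4n$ further umbilics. The subgroup $\langle\sigma,\tau\rangle$ of order $4n$ acts freely outside $\Sp^1\cup\Sp^1_\perp$, and the claim follows from Lemma~\ref{lem:genus}.
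\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\ref{main-symmetry}]
Let $G\subset\mathrm O(4)$ be the symmetry group of $\Gamma$. Suppose first that $\Phi(e_3)\in\Sp^1$ for some $\Phi\in G$. Then $\Phi^{-1}(\Sp^1)\subset\Gamma$ is a great circle through $e_3$. It is tangent to $\Sp^2$, hence contained in $\Sp^2$, and so it is a meridian $\xi$ by Lemma~\ref{lem:genus}. The great circle $\Phi(\Sp^1)\subset\Gamma$ meets $\Phi(\xi)=\Sp^1$ orthogonally. It therefore meets $\Sp^1_\perp$, necessarily at the poles, and is a meridian too. Thus $\Phi$ preserves $\Sp^2$, and hence $\net_n$. This is impossible, because $e_3$ lies on $n\geq3$ circles of $\net_n$ and $\Phi(e_3)$ lies on at most two.

Suppose next that the $G$-orbit of $e_3$ contains a point other than the poles. By the previous step and Lemma~\ref{lem:umbilics}, this orbit consists of exactly the umbilics outside $\Sp^1$. Then $G$ preserves the set of umbilics on $\Sp^1$. Hence it preserves $\Sp^1$ and $\Gamma\cap\Sp^1_\perp=\{\pm e_3\}$, a contradiction.

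So $G$ preserves $\{\pm e_3\}$, the tangent sphere $\Sp^2$, and $\net_n$. The stabilizer of $\net_n$ in $\mathrm O(4)$ is generated by $\G_n$ and the reflection through $\Sp^2$. This reflection is not in $G$, since $\Gamma\neq\Sp^2$ is a graph over $\Sp^2$ near $e_3$.
\end{proof}

\section{Asymptotic geometry}\label{sec:asymptotics}

In this section we fix an arbitrary sequence of admissible surfaces $\Gamma=\Gamma_n$ with $n\to\infty$, and we assume that $n$ is large. Positive constants $c,C$ do not depend on $n$. We pass to subsequences without comment.

\subsection{Convergence}

\begin{lemma}[Varifold limit]\label{lem:varifold}
The surfaces $\Gamma_n$ converge to $\Sp^2\cup\T^2$ with multiplicity one. The convergence is smooth away from the two circles $\Sp^2\cap\T^2$.
\end{lemma}

\begin{proof}
Any limit $V$ is a stationary integral varifold \cite{Allard}. It is invariant under all rotations of $z$ and under $x_4\mapsto-x_4$. Its support contains $\Sp^2$, because the meridians become dense. Hence $V=\Sp^2+V'$, where $V'$ is stationary and integral with mass at most $2\pi^2+\frac1{25}<8\pi$. By the monotonicity formula for the cone over $V'$, the density of $V'$ is less than $2$ everywhere.

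White \cite{WhiteChains} proved that convergence of stationary integral varifolds without boundary mod $2$ implies flat convergence of the associated chains mod $2$. So $V$, $V'$ and the tangent cones of $V'$ are cycles mod $2$. The link of such a cone is a geodesic network \cite{AA} whose vertices have even degree less than $4$, and is thus a great circle. By Allard's regularity theorem, $V'$ is zero or a smooth, embedded minimal surface with multiplicity one. Being rotationally invariant, it has genus at most $1$. By \cite{Almgren,Brendle} and the symmetries, $V'$ is one of $0$, $\Sp^2$, $\{x_3=0\}$ and $\T^2$.

By Allard's theorem the convergence is smooth wherever $V$ has density one. If $V'=0$, then $\Gamma_n$ is a sphere. If $V'=\{x_3=0\}$, then $\Gamma_n$ meets $\Sp^1_\perp$ near $e_4$, against Lemma~\ref{lem:genus}. If $V'=\Sp^2$, then $V=0$ mod $2$, so the volume of one side of $\Gamma_n$ tends to zero; but $\sigma$ exchanges the two sides. Hence $V'=\T^2$.
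\end{proof}

A suitable path slightly above $\Sp^2$ from near $e_3$ to near $e_1$ crosses $\Gamma$ exactly once, so $\nu(e_1)=-\nu(e_3)$. Along the meridian arc between these points, $\nu$ lies in the span of $e_2$ and $e_4$. Therefore this arc contains a point $q=(r,s,0)$ with $\nu(q)=\pm e_2$. By Lemma~\ref{lem:varifold} both $r$ and $s$ tend to $1/\sqrt2$. We define
\begin{align*}
\ell&\dfn\frac rn,&X&\dfn\frac{|\theta_2|-\theta_2(q)}{\ell},&Y&\dfn\frac{\theta_3}{\ell},&Z&\dfn n\theta,&t&\dfn\max\{|X|,|Y|\}.
\end{align*}
The function $t$ is $\G_n$-invariant, and $\ell t$ is comparable to the distance from the two circles obtained by rotating $q$ and $\sigma(q)$. We use $(X,Y,Z)$ as coordinates near the first circle, and $\sigma$ to deal with the second. In these coordinates the rescaled metric $\ell^{-2}g_{\Sp^3}$ is Euclidean up to a relative error $O(\ell t)$. We write $\nu_X,\nu_Y,\nu_Z$ for the components of $\nu$ in the associated orthonormal frame.

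The $2n$ images of the \emph{cell} $P\dfn\Gamma\cap\{|\theta|\leq\frac\pi{2n}\}$ under powers of $\tau$ tile $\Gamma$. The Gauss equation and the Gauss--Bonnet theorem give
\begin{align}\label{eqn:total}
\int_\Gamma|A|^2=8\pi(2n-1)+2\hsd^2(\Gamma),\qquad\int_P|A|^2=8\pi+O(\ell).
\end{align}

Our model is the Scherk tower $M\dfn\{\sinh X\sinh Y=\sin Z\}\subset\R^3$, for which
\begin{align}\label{eqn:scherk}
\nu=(\tanh Y,\ \tanh X,\ -\cos Z\sech X\sech Y),\qquad|A|^2=2\sech^2X\sech^2Y.
\end{align}
The Gauss map identifies one period of $M$ conformally with the unit sphere minus four points. Under this map $|A|^2\,d\hsd^2$ corresponds to twice the round area element.

\begin{lemma}[Blow-up]\label{lem:blowup}
After reflecting $\Gamma_n$ through $\Sp^2$ if necessary, the surfaces $\Gamma_n$ converge to $M$ in the coordinates $(X,Y,Z)$, smoothly on compact sets and with multiplicity one.
\end{lemma}

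\begin{proof}
The varifold $\Sp^2\cup\T^2$ has density $2$ at the limit of $q$. By monotonicity, any limit of the rescaled surfaces has area at most $2\pi a^2$ in balls of radius $a$. By \eqref{eqn:total} the total curvature is locally bounded. So the limit is a smooth, properly embedded minimal surface with multiplicities, and the convergence is smooth outside a discrete set \cite{CS,WhiteCompact}.

Let $M'$ be the component containing the $X$-axis. Near a regular point of this axis, $\varrho$ reverses the order of the sheets of $\Gamma_n$ and preserves the sheet containing the meridian. Hence the multiplicity of $M'$ is odd. By the area bound it is one, so the convergence to $M'$ is smooth. The normal at the origin is $\pm\partial_Z$. The limit is invariant under reflection through the planes $Z=\pm\frac\pi2$, so the area bound excludes $M'=\{Z=0\}$. Thus $M'$ is not flat. Its density at infinity exceeds $1$, which leaves no room for another component. In particular $M'$ is $2\pi$-periodic in $Z$.

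Meeks and Wolf \cite{MW} proved that a connected, properly immersed minimal surface in $\R^3$ with infinite symmetry group and density less than $3$ at infinity is a plane, a catenoid or a singly periodic Scherk surface. So $M'$ is a Scherk surface with period $2\pi/m$ for some $m\in\N$. The integral of $|A|^2$ over $M'\cap\{|Z|\leq\frac\pi2\}$ is $4\pi m$, and $P$ contains two disjoint regions converging to this piece. Hence $m=1$ by \eqref{eqn:total}. Up to a rigid motion preserving the $Z$-direction, $M'$ is therefore given by
\[
\cos^2a\,\cosh(x/\cos a)-\sin^2a\,\cosh(y/\sin a)=\cos Z
\]
for some $0<a<\frac\pi2$. This surface contains a horizontal line through a point with vertical normal only if $a=\frac\pi4$. It follows that $M'=\{\sinh X\sinh Y=\pm\sin Z\}$.
\end{proof}

Reflection through $\Sp^2$ preserves admissibility. From now on we assume that the limit is $M$ and that $\nu$ converges to the normal in \eqref{eqn:scherk}.

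\subsection{Decay along the wings}

Let $L\dfn\Delta+|A|^2+2$ be the Jacobi operator of $\Gamma$. Writing $\nu_z\dfn\nu_1+i\nu_2$, we use the following Jacobi fields, which are induced by rotations:
\[
K\dfn\langle\partial_\theta,\nu\rangle,\qquad J\dfn z\nu_4-x_4\nu_z.
\]
The function $K$ vanishes on the mirrors.

\begin{lemma}[Exponential decay]\label{lem:decay}
On $\Gamma$ we have $|\nabla^mK|\leq C_m\ell^{-m}e^{-ct}$ for every $m\geq0$, and
\begin{align}\label{eqn:curvature}
|A|\leq C(1+\ell^{-1}e^{-ct}).
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eqn:total} and Lemma~\ref{lem:blowup},
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\int_{P\cap\{t\geq R\}}|A|^2=0.
\]
Let $\lambda>0$. We apply the curvature estimate of Choi and Schoen \cite{CS} on balls of radius $\ell$ near the two circles, and Lemma~\ref{lem:varifold} elsewhere. This yields $R$ such that $\ell|A|\leq\lambda$ on $\{t\geq R\}$ for large $n$.

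After increasing $R$ we also have $|K|\leq|z|/2$ on this set. Otherwise, rescaling by $\ell^{-1}$ at points with $t\to\infty$ would produce a plane transverse to $\partial_\theta$. These points stay away from the poles by Lemma~\ref{lem:varifold}, so $\tau^2$ becomes a nontrivial translation in the limit. The infinitely many translates of the plane contradict the monotonicity formula and the area bound.

Following the tangential part $\partial_\theta^\top$ of $\partial_\theta$, we therefore reach a zero of $K$ within distance $C\ell$ of any point $p$ with $t(p)\geq R+C$. Let $B$ be the intrinsic ball of radius $\Lambda\ell$ around $p$. If $\lambda\Lambda$ is small and $t(p)\geq R+C\Lambda$, the interior gradient estimate for $LK=0$ gives $|K(p)|\leq C\Lambda^{-1}\sup_B|K|$. We fix $\Lambda$ so that this factor is at most $\frac12$, and then fix $\lambda$ and $R$. Iteration yields $|K|\leq Ce^{-ct}$. Interior estimates at scale $\ell$ give the bounds on the derivatives.

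Differentiating $K$ gives $|A(\partial_\theta^\top,\cdot)|\leq|\nabla K|+1$. Since $A$ is traceless, the left side equals $|A||\partial_\theta^\top|/\sqrt2$. This proves \eqref{eqn:curvature} where $t\geq R$ and $|z|\geq\frac12$. On the rest of $\Gamma$ it follows from Lemmata~\ref{lem:varifold} and~\ref{lem:blowup}.
\end{proof}

\begin{lemma}[Wings]\label{lem:wings}
There are $R,\delta>0$ such that $\Gamma\cap\{R\leq t\leq\delta/\ell,\ x_3>0\}$ consists of four annuli. Two are graphs $Y=F(X,Z)$ on which $t=|X|$, two are graphs $X=F(Y,Z)$ on which $t=|Y|$, and $|\nabla F|\leq\frac1{10}$ on each.
\end{lemma}

\begin{proof}
Let $R$ be large and $\delta$ small. In the region in question $K$ is small. So each slice $\{\theta=\text{const}\}$ of $\Gamma$ is a union of curves in the $(X,Y)$-plane, with curvature at most $C(\ell+e^{-ct})$ by \eqref{eqn:curvature}. By Lemma~\ref{lem:blowup} exactly four of them cross $\{t=R\}$, almost parallel to the coordinate axes. Their directions change by at most $C(\delta+e^{-cR})$, so they remain graphs up to $\{t=\delta/\ell\}$. By Lemma~\ref{lem:varifold} no other curve crosses $\{t=\delta/\ell\}$. Any further component would be closed, and its curvature would be at least $1/(2t)$ at its farthest point from the origin. This contradicts the curvature bound.
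\end{proof}

We call these annuli and their images under $\sigma$ \emph{spherical} and \emph{toroidal wings} respectively. We use the same adjectives for the components of $\{t\geq R\}$ containing them. The spherical components are graphs over $\Sp^2$. The graph function vanishes on the meridians and its $\theta$-derivative is $O(|K|)$. Together with interior estimates this gives
\begin{align}\label{eqn:flat}
|x_4|+\ell|\nabla x_4|\leq C\ell e^{-ct}\quad\text{on the spherical components.}
\end{align}

We set $T\dfn(\log n)^2$ and write $O(n^{-\infty})$ for errors decaying faster than every power of $n$. By Lemma~\ref{lem:decay}, the region $\{t\geq T\}$ has bounded curvature and is rotationally invariant up to errors $O(n^{-\infty})$, together with derivatives.

\subsection{Flux and area}

For $H>0$ let $\Omega_H\dfn\Gamma\cap\{t\leq H,\ x_3>0\}$ and $S_H\dfn\Sp^2\cap\{t\leq H,\ x_3>0\}$.

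\begin{lemma}[Flux]\label{lem:flux}
Uniformly for $T\leq H\leq4T$ we have
\begin{align}\label{eqn:deficit}
\hsd^2(\Omega_H)-\hsd^2(S_H)=4\pi r\ell\,\bigl(H-\log2+o(1)\bigr).
\end{align}
On the toroidal wings, in the range $T\leq t\leq4T$, we have $|\nabla F|=O(T\ell)$ and
\begin{align}\label{eqn:J}
J=\pm2s\ell e^{i\theta}\bigl(t-\log2+o(1)\bigr),
\end{align}
with the same sign on all four of them.
\end{lemma}

\begin{proof}
Let $\eta$ be the outward conormal of $\Omega_H$. We integrate $\Delta x_3=-2x_3$ over $\Omega_H$ and over $S_H$, and subtract. By \eqref{eqn:flat} the boundary terms on the spherical wings cancel up to $O(n^{-\infty})$. The two toroidal boundary curves are exchanged by $\tau$ and have length $2\pi r+O(T\ell)$. On them $\partial_\eta x_3$ is constant up to $O(n^{-\infty})$. Both $\Omega_H$ and $S_H$ have area $O(T\ell)$, and $x_3=s+O(T\ell)$ on both. Hence, on the toroidal boundary curves,
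\begin{align}\label{eqn:flux}
4\pi r\,\partial_\eta x_3=-2s\bigl(\hsd^2(\Omega_H)-\hsd^2(S_H)\bigr)+O(T^2\ell^2).
\end{align}
In particular $\partial_\eta x_3=O(T\ell)$, which means $\partial_YF=O(T\ell)$ at $t=H$. Integrating \eqref{eqn:curvature} inwards and using the bound on $K$, we obtain
\begin{align}\label{eqn:slope}
|\nabla F|\leq C(T\ell+e^{-ct})\qquad\text{for }R\leq t\leq4T.
\end{align}
By \eqref{eqn:flat} the same holds on the spherical wings.

Next we compute the area of one period of $M\cap\{t\leq a\}$ for large $a$. It is half the sum of the Dirichlet integrals of the harmonic functions $X,Y,Z$. By the divergence theorem, $X$ and $Y$ each contribute $4\pi a+o(1)$. The half period $\{|Z|\leq\frac\pi2\}$ is bounded by the four branches of $\sinh X\sinh Y=\pm1$. Their line element is $|\coth Y|\,dY$, so each has length $2\log\sinh a$ in $\{t\leq a\}$. Thus $Z$ contributes $8\pi\log\sinh a+o(1)$ per period, and the area is
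\[
8\pi a-4\pi\log2+o(1)\qquad(a\to\infty).
\]
By \eqref{eqn:slope}, one period of $\Omega_H\setminus\Omega_a$ has rescaled area $8\pi(H-a)+O(e^{-ca})+O(T^2\ell)$. We apply Lemma~\ref{lem:blowup} on $\Omega_a$ and then let $a\to\infty$. There are $n$ periods and $n\ell^2=r\ell$, so
\[
\hsd^2(\Omega_H)=r\ell\bigl(8\pi H-4\pi\log2+o(1)\bigr),\qquad\hsd^2(S_H)=r\ell\bigl(4\pi H+o(1)\bigr).
\]
This proves \eqref{eqn:deficit}. Now \eqref{eqn:flux} gives $\partial_\eta x_3=-2s\ell(H-\log2+o(1))$.

Up to $O(n^{-\infty})$, the vectors $x,\nu,\eta$ form an orthonormal basis of the span of $(e^{i\theta},0,0)$, $e_3$ and $e_4$. So $\eta=\pm x\times\nu$ in this space, and the $e_3$-component of this equation reads $\partial_\eta x_3=\pm e^{-i\theta}J+O(n^{-\infty})$. The signs on the four wings agree because $e^{-i\theta}J$ is invariant under $\sigma$ and $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\ref{main-area}]
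The convergence is Lemma~\ref{lem:varifold}. Let $\Theta$ be the toroidal component of $\{t\geq T\}$ on which $x_4>0$. Its curvature is bounded, so by Lemmata~\ref{lem:varifold} and~\ref{lem:flux} it is a graph
\[
\bigl(\cos(\tfrac\pi4+f)e^{i\theta},\ \sin(\tfrac\pi4+f)\cos\varphi,\ \sin(\tfrac\pi4+f)\sin\varphi\bigr)
\]
with $\|f\|_{C^1}\to0$. Derivatives of $f$ involving $\theta$ are $O(n^{-\infty})$. On $\{\theta=0\}$ the minimal surface equation therefore reads
\[
f''+2f=O(f^2+f'^2)+O(n^{-\infty}),\qquad\varphi_0\leq\varphi\leq\pi-\varphi_0,
\]
where $\varphi_0\to0$. The symmetry $\sigma\varrho$ gives $f'(\frac\pi2)=0$, and Lemma~\ref{lem:flux} gives $f'(\varphi_0)=O(T\ell)$. Since $\sin(\pi/\sqrt2)\neq0$, comparison with $f(\frac\pi2)\cos\bigl(\sqrt2(\varphi-\frac\pi2)\bigr)$ yields $\|f\|_{C^1}=O(T\ell)$.

Consequently $r=1/\sqrt2+O(T\ell)$ and $\varphi_0=\sqrt2\,T\ell+O(T^2\ell^2)$. The area element of $\Theta$ is $(\frac12+O(T^2\ell^2))\,d\theta\,d\varphi$, so
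\[
\hsd^2(\Theta)=\pi^2-2\sqrt2\,\pi T\ell+O(T^2\ell^2).
\]
With \eqref{eqn:flat} and \eqref{eqn:deficit} we conclude that
\begin{align*}
\hsd^2(\Gamma)&=4\pi+2\hsd^2(\Theta)+2\bigl(\hsd^2(\Omega_T)-\hsd^2(S_T)\bigr)+O(n^{-\infty})\\
&=4\pi+2\pi^2-4\sqrt2\,\pi\ell\log2+o(\ell).
\end{align*}
The claim follows because $n\ell\to1/\sqrt2$.
\end{proof}

\section{Morse index and nullity}\label{sec:index}

We work with complex-valued functions and the Hermitian form
\[
Q(u,v)\dfn\int_\Gamma\langle\nabla u,\nabla\bar v\rangle-(|A|^2+2)u\bar v,\qquad Q(u)\dfn Q(u,u).
\]
We write $Q_D$ for the same integral over a subset $D\subset\Gamma$. For $\epsilon=\pm1$ and $j\in\Z/2n\Z$ let
\[
H^\epsilon_j\dfn\{u\in H^1(\Gamma):u\circ\sigma=\epsilon u,\ u\circ\tau=e^{i\pi j/n}u\}.
\]
These $4n$ spaces decompose $H^1(\Gamma)$, orthogonally for both $Q$ and the $L^2$-product. Let $I^\epsilon_j$ be the number of negative eigenvalues of $-L$ in $H^\epsilon_j$, and $N^\epsilon_j$ the number of nonpositive ones. By complex conjugation both are even in $j$. We recall that $Lx_i=|A|^2x_i$ and $L\nu_i=2\nu_i$. By \eqref{eqn:normal},
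\[
\nu_4\in H^+_0,\qquad z,J\in H^+_1,\qquad\nu_3\in H^+_n,\qquad x_4,K\in H^-_n,\qquad\nu_z\in H^-_{n+1}.
\]
Since $\Gamma$ has genus at least two, none of these functions vanishes identically, and the rotations of $\Sp^3$ induce six independent Jacobi fields.

\subsection{Estimates for all genera}

Given $f\in H^1_0(P)$ with $f\circ\sigma=\epsilon f$, let $f^{[j]}\in H^\epsilon_j$ be the unique extension of $f$. Then $Q(f^{[j]})=2nQ_P(f)$. The following lemma refines the argument of \cite[\S\,5.3]{SW}.

\begin{lemma}\label{lem:lower}
For every $n\geq2$ we have $I^\epsilon_j\geq1$ for all $\epsilon$ and $j$. Moreover $I^+_0\geq2$ and $I^+_n\geq2$.
\end{lemma}

\begin{proof}
The restriction of $K$ to $P$ lies in $H^1_0(P)$, is odd under $\sigma$ and even under $\varrho$, and satisfies $Q_P(K)=0$. If $j\neq n$, then $K^{[j]}$ is not a Jacobi field, since unique continuation would force $K^{[j]}=K$. As $Q(K^{[j]})=0$, the form $Q$ cannot be nonnegative on $H^-_j$. For $j=n$ we use $Q(x_4)<0$.

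The function $|K|$ is invariant under $\sigma$ and $\varrho$, and $Q_P(|K|)=0$. It vanishes on $\Sp^1$, so by the strong maximum principle and unique continuation it is not a Jacobi field on $P$. Hence there is $\psi\in H^1_0(P)$, invariant under $\sigma$ and $\varrho$, with $Q_P(\psi)<0$. The functions $\psi^{[j]}$ show that $I^+_j\geq1$.

In $H^+_n$ the functions $\psi^{[n]}$ and $\nu_3$ are respectively odd and even under $\mu$, so they are $Q$-orthogonal. The space $H^+_0$ contains the first eigenfunction. It also contains the eigenfunction $\nu_4$, which changes sign because $\int|A|^2\nu_4=-\int\Delta\nu_4=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\ref{main-lower}]
Sum the bounds of Lemma~\ref{lem:lower} over the $4n$ spaces $H^\epsilon_j$.
\end{proof}

The next lemma reduces the upper bound to a fixed number of symmetry classes.

\begin{lemma}[Interpolation]\label{lem:interpolation}
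Let $0<j_1<j<j_2<n$. If $N^\epsilon_{j_1}=N^\epsilon_{j_2}=1$, then $N^\epsilon_j=1$.
\end{lemma}

\begin{proof}
Let $\alpha\dfn\Gamma\cap\{\theta=\frac\pi{2n}\}$. Let $\mathcal P$ be the space of pairs $(f,g)\in H^1(P)^2$ of parity $\epsilon$ under $\sigma$ such that
\[
f\circ\varrho=f,\qquad g\circ\varrho=-g,\qquad f=g\ \text{ on }\alpha.
\]
Set $b=\frac{\pi j}{2n}$. Since $\tau=\varrho$ on $\varrho(\alpha)$, the formula $u|_P=f\cos b+ig\sin b$ identifies $\mathcal P$ with $H^\epsilon_j$ for every $0<j<n$. Under this identification
\[
Q(u)=2n\bigl(Q_P(f)\cos^2b+Q_P(g)\sin^2b\bigr).
\]
Thus we have a family of forms $Q_j$ on the fixed space $\mathcal P$, and $Q_j$ is a convex combination of $Q_{j_1}$ and $Q_{j_2}$.

Let $f_0=\psi$ if $\epsilon=1$ and $f_0=K$ if $\epsilon=-1$. Then $w_0\dfn(f_0,0)\in\mathcal P$ satisfies $Q_j(w_0)\leq0$. Its $Q_j$-orthogonal complement $W=\{(f,g):Q_P(f,f_0)=0\}$ does not depend on $j$. By hypothesis, $Q_{j_1}$ and $Q_{j_2}$ are not nonpositive on any plane, so they are positive on $W\setminus\C w_0$. Hence so is $Q_j$.

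If $N^\epsilon_j\geq2$, then $W$ contains a nonzero combination of eigenfunctions with nonpositive eigenvalues. It must be a multiple of $w_0$, so $w_0\in W$ and $Q_j(w_0)=0$. It follows that $\epsilon=-1$ and that $K^{[j]}$ is a Jacobi field. This was excluded in the proof of Lemma~\ref{lem:lower}.
\end{proof}

\subsection{Comparison with the limit}

From now on we return to the setting of Section~\ref{sec:asymptotics}. We fix $\epsilon$ and an integer $k$ with $|k|\leq2$, and we consider either $j=k$ or $j=n+k$. Let
\[
\|u\|_*^2\dfn\int_\Gamma|\nabla u|^2+\frac{|u|^2}{\ell^2(1+t)^2}.
\]
The one-dimensional Hardy inequality, applied along the wings, gives
\begin{align}\label{eqn:hardy}
\int_{\Omega_H}\frac{|u|^2}{\ell^2(1+t)^2}\leq C\int_{\Omega_H}|\nabla u|^2+\frac C{\ell^2}\int_{\Omega_{R+1}}|u|^2\qquad\text{for }R+1\leq H\leq\delta/\ell.
\end{align}
Let $\V\subset H^\epsilon_j$ be the subspace defined by
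\begin{align}\label{eqn:constraints}
\int_{\Omega_T}|A|^2f\,e^{-ik\theta}u=0\qquad\text{for all }f\in\{1,\nu_X,\nu_Y,\nu_Z\}.
\end{align}
Under $\tau$ the functions $1,\nu_Y$ are even and $\nu_X,\nu_Z$ are odd. So two of these conditions hold automatically, and $\V$ has codimension at most $2$.

\begin{lemma}[Coercivity near the towers]\label{lem:coercive}
There are $\gamma,\delta_0>0$ with the following property. If $0<a\leq\delta_0$ is fixed and $n$ is large, then all $u\in\V$ satisfy
\[
Q_{\{\ell t\leq a\}}(u)\geq\gamma\int_{\{\ell t\leq a\}}|\nabla u|^2+\frac{|u|^2}{\ell^2(1+t)^2}.
\]
\end{lemma}

\begin{proof}
We first claim that for large $n$ and all $u\in\V$
\begin{align}\label{eqn:gap}
\int_{\Omega_T}|A|^2|u|^2\leq\frac12\int_{\Omega_T}|\nabla u|^2.
\end{align}
Otherwise there are $u_n\in\V$ such that the integral of $|A|^2|u_n|^2$ over one period of $\Omega_T$ is $1$, while that of $|\nabla u_n|^2$ is at most $2$. By \eqref{eqn:scherk} we have $\ell|A|\geq c$ on $\Omega_{R+1}$. So by \eqref{eqn:hardy} the integral of $\ell^{-2}(1+t)^{-2}|u_n|^2$ over one period is bounded.

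In the coordinates $(X,Y,Z)$ the functions $u_n$ converge weakly in $H^1_{\mathrm{loc}}$ to a function $u$ on $M$. It is periodic because $e^{2\pi ik/n}\to1$. By \eqref{eqn:curvature},
\[
\ell^2(1+t)^2|A|^2\leq C\bigl(T^2\ell^2+(1+t)^2e^{-2ct}\bigr)\quad\text{on }\Omega_T.
\]
Hence the normalization and the conditions \eqref{eqn:constraints} pass to the limit. Via the Gauss map, $u$ becomes an $H^1$-function on the unit sphere with $2\int|u|^2=1$ and $\int|\nabla u|^2\leq2$. It is orthogonal to all spherical harmonics of degree at most $1$, so $\int|\nabla u|^2\geq6\int|u|^2=3$. This contradiction proves \eqref{eqn:gap}.

By \eqref{eqn:gap} and the lower bound for $|A|$, the last term in \eqref{eqn:hardy} is at most $C\int_{\Omega_T}|\nabla u|^2$. Since $|A|\leq C$ on $\{t\geq T\}$, we obtain
\[
Q_{\Omega_{a/\ell}}(u)\geq\frac12\int_{\Omega_{a/\ell}}|\nabla u|^2-C\int_{\Omega_{a/\ell}}|u|^2\geq\Bigl(\frac12-C(a+\ell)^2\Bigr)\int_{\Omega_{a/\ell}}|\nabla u|^2.
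\]
The lemma follows from \eqref{eqn:hardy} and the symmetry $\sigma$.
\end{proof}

Let $Q_\infty$ be the index form of the disjoint union $\Sp^2\sqcup\T^2$. It belongs to the operator $\Delta+2$ on $\Sp^2$ and to $\Delta+4$ on $\T^2$. We choose the normal $\nu^\infty=e_4$ on $\Sp^2$ and $\nu^\infty=(-z,x_3,x_4)$ on $\T^2$, and we write $\varphi=\arg(x_3+ix_4)$ on $\T^2$.

Away from the two circles we identify $\Gamma$ with $\Sp^2\sqcup\T^2$ by nearest point projection. Then $\nu\to\varsigma\nu^\infty$ for a locally constant sign $\varsigma$. By \eqref{eqn:normal}, $\varsigma$ is $\sigma$-invariant on $\Sp^2$ and equals $\pm\sgn x_4$ on $\T^2$. Consequently, if $u_n\in H^\epsilon_j$ and $\varsigma u_n$ converges to $U\in H^1(\Sp^2\sqcup\T^2)$, then $U$ lies in the space $H_\infty$ defined by the following conditions.
\begin{itemize}[nosep]
\item The function $e^{-ik\theta}U$ does not depend on $\theta$.
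\item On $\Sp^2$, the function $U$ has parity $\epsilon$ in $x_3$ if $j=k$, and it vanishes if $j=n+k$.
\item On $\T^2$, it has parity $-\epsilon$ under $\varphi\mapsto\varphi+\pi$. It is odd in $\varphi$ if $j=k$, and even if $j=n+k$.
\end{itemize}
The eigenvalues of $Q_\infty$ on $H_\infty$ are explicit. If $j=k$, the sphere contributes $l(l+1)-2$ for all $l\geq|k|$ with $(-1)^{l-k}=\epsilon$. The torus contributes $2k^2+2m^2-4$ for all $m\geq0$ with $(-1)^m=-\epsilon$, where $m=0$ is omitted if $j=k$. The number $m^\epsilon_j$ of nonpositive eigenvalues is thus as follows.
\begin{align}\label{eqn:table}
\begin{array}{c|cccccc}
j&0&\pm1&\pm2&n\pm2&n\pm1&n\\\hline
m^+_j&2&2&0&0&1&1\\
m^-_j&1&0&0&0&1&1
\end{array}
\end{align}

Functions in $\V$ will vanish on the circles in the limit, so we need one more function. Fix a smooth function $\zeta$ on $\Sp^3$ which is independent of $\theta$, even in $x_4$, and satisfies $\zeta\circ\sigma=\epsilon\zeta$. We require it to be supported near $\Sp^2\cap\T^2$ and to equal $1$ near the circle with $x_3>0$. Let $h=\nu_4$ if $j=k$ and $h=\nu_3$ if $j=n+k$, and set
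\[
E\dfn\zeta e^{ik\theta}h\in H^\epsilon_j.
\]
At scale $\ell$ this function converges to a nonzero multiple of $\nu_Y$ or $\nu_X$ respectively. Hence $E\notin\V$, and $\C E\oplus\V$ has codimension at most $1$ in $H^\epsilon_j$.

\begin{lemma}[Lower semicontinuity]\label{lem:limit}
Let $u_n=a_nE+u_n'$ with $u_n'\in\V$, where $|a_n|+\|u'_n\|_*=1$ and $\limsup Q(u_n)\leq0$. Then a subsequence of $\varsigma u_n$ converges in $L^2$ to some $0\neq U\in H_\infty$ with $Q_\infty(U)\leq0$. If $a_n=0$ for all $n$, then $U$ vanishes on the two circles.
\end{lemma}

\begin{proof}
We may assume that $a_n\to a$, and that $\varsigma u_n'\to U'$ weakly in $H^1_{\mathrm{loc}}$ away from the circles. The bound on $\|u_n'\|_*$ prevents concentration of the $L^2$-norm at the circles. It also shows that $\nabla U'$ and $U'/\operatorname{dist}(\cdot,\Sp^2\cap\T^2)$ are square integrable. So $U'\in H^1(\Sp^2\sqcup\T^2)$, with zero trace on the circles. The function $\varsigma E$ converges in $L^2$ to the smooth function $E_\infty$ obtained by replacing $\nu$ with $\nu^\infty$. We set $U\dfn aE_\infty+U'$.

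Put $f=\zeta e^{ik\theta}$. Since $Lh=2h$, we have
\[
Q(E)=\int_\Gamma h^2\bigl(|\nabla f|^2-2|f|^2\bigr),\qquad LE=(2f+\Delta f)h+2\langle\nabla f,\nabla h\rangle.
\]
The same identities hold on $\Sp^2\sqcup\T^2$. The first gives $Q(E)\to Q_\infty(E_\infty)$. The second gives $|LE|\leq C(1+|A|)$, so by \eqref{eqn:curvature}
\[
\int_{\{\ell t\leq b\}}|LE||u'_n|\leq C(b+\ell^{1/2})\|u_n'\|_*
\]
for small $b>0$. Hence $Q(E,u_n')\to Q_\infty(E_\infty,U')$. By Lemma~\ref{lem:coercive} the region $\{\ell t\leq b\}$ contributes nonnegatively to $Q(u_n')$. Weak lower semicontinuity on its complement, followed by $b\to0$, gives $\liminf Q(u_n')\geq Q_\infty(U')$. Altogether $Q_\infty(U)\leq0$.

Suppose that $U=0$. The trace of $E_\infty$ on the circles is not identically zero, so $a=0$ and $U'=0$. Lemma~\ref{lem:coercive} with the fixed radius $\delta_0$ gives $Q(u_n')\geq c\|u'_n\|_*^2-C\|u_n'\|_{L^2}^2$. Then $\liminf Q(u_n)\geq c>0$, a contradiction.
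\end{proof}

\begin{corollary}\label{cor:upper}
For large $n$ and every $j$ listed in \eqref{eqn:table} we have $N^\epsilon_j\leq1+m^\epsilon_j$.
\end{corollary}

\begin{proof}
Otherwise, along a subsequence, $\C E\oplus\V$ contains a space of dimension $m^\epsilon_j+1$ on which $Q\leq0$. By Lemma~\ref{lem:limit} the quantity $|a|+\|u'\|_*$ is bounded by $C\|u\|_{L^2}$ on these spaces. So $L^2$-orthonormal bases converge to an orthonormal family in $H_\infty$. By the same lemma $Q_\infty\leq0$ on its span, which contradicts the definition of $m^\epsilon_j$.
\end{proof}

\subsection{Tilting the torus against the sphere}

For $\epsilon=1$ and $j=1$ the form $Q_\infty$ is nonnegative on $H_\infty$. Its kernel is spanned by $z$ on $\Sp^2$ and by $zx_4$ on $\T^2$. One combination of these is the limit of the Jacobi field $J$. We now show that the remaining direction is stable.

\begin{proposition}\label{prop:tilt}
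For large $n$ we have $N^+_1\leq2$.
\end{proposition}

\begin{proof}
\emph{Step 1: a coercive subspace.}
Let $\V'\dfn\{u\in\V:\int_\Gamma u\,\bar z\,|x_4|=0\}$. It has codimension at most $3$ in $H^+_1$. We claim that
\begin{align}\label{eqn:coercive}
Q(u)\geq c\|u\|_*^2\qquad\text{for all }u\in\V'.
\end{align}
Otherwise Lemma~\ref{lem:limit} yields a nonzero element $U$ of the kernel described above which vanishes on the circles. Its restriction to $\Sp^2$ is then zero. The additional constraint gives $\int_{\T^2}U\bar zx_4=0$, so $U=0$, a contradiction.

It now suffices to find $v\in H^+_1$ such that
\begin{align}\label{eqn:goal}
Q(v)\geq c\ell,\qquad|Q(v,u)|\leq o(\ell^{1/2})\|u\|_*\quad\text{for all }u\in H^+_1.
\end{align}
Indeed, \eqref{eqn:coercive} and \eqref{eqn:goal} give $Q(v+u)>0$ for all $u\in\V'$. Thus $v\notin\V'$, and $Q$ is positive definite on $\C v\oplus\V'$, which has codimension at most $2$.

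\emph{Step 2: an approximate Jacobi field on the towers.}
On $M$ we have $\nu_X=\tanh Y$ and $|\nabla Y|^2=\sech^2X$ by \eqref{eqn:scherk}. Therefore
\[
(\Delta+|A|^2)(Y\nu_X)=2\langle\nabla Y,\nabla\nu_X\rangle=|A|^2,
\]
and $Y\nu_X-1$ is a Jacobi field on $M$. It comes from varying the angle between the wings. On $\Gamma$ we define
\[
\hat v\dfn z\,(x_3x_4\nu_3-rs\ell)\in H^+_1,\qquad\kappa\dfn r^2s.
\]
Then $|\hat v|\leq C\ell(1+t)$, and $\hat v/(\kappa\ell)$ converges to $Y\nu_X-1$ smoothly on compact sets. So $\ell L\hat v\to0$ uniformly wherever $t$ is bounded. From $L\nu_3=2\nu_3$ and $Lz=|A|^2z$ we also obtain $|L\hat v|\leq C(1+|A|+\ell|A|^2)$. In view of \eqref{eqn:curvature}, there is a sequence $\omega_n\to0$ such that
\begin{align}\label{eqn:error}
|L\hat v|\leq\omega_n\ell^{-1}e^{-ct/2}+C.
\end{align}

\emph{Step 3: matching.}
On $\{t\geq T\}$ let $\tilde J$ be zero on the spherical components and $\pm\frac{r^2}2J$ on the toroidal ones, with the sign from \eqref{eqn:J}. Then $L\tilde J=0$. Set $D\dfn\tilde J-\hat v$. On the toroidal wings, for $T\leq t\leq4T$, Lemma~\ref{lem:flux} gives
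\begin{align}\label{eqn:mismatch}
\hat v=\kappa\ell e^{i\theta}\bigl(t-1+o(1)\bigr),\qquad D=\kappa\ell e^{i\theta}\bigl(1-\log2+o(1)\bigr).
\end{align}
The error terms in \eqref{eqn:mismatch} are functions of size $o(\ell)$ with bounded Laplacian. We apply the interior gradient estimate on balls of radius $cT\ell$ and use $T^2\ell\to0$. For $2T\leq t\leq3T$ this yields
\begin{align}\label{eqn:gradients}
\nabla\hat v=\kappa\ell e^{i\theta}\nabla t+o(1),\qquad|\nabla D|=o(1/T).
\end{align}
On the spherical wings, in the same range, $\hat v$, $D$ and their gradients are $O(\ell)$ by \eqref{eqn:flat}.

Let $\chi=\chi(t)$ be a smooth cutoff with $\chi=0$ for $t\leq2T$, $\chi=1$ for $t\geq3T$, and $|\chi'|\leq C/T$. We define $v\dfn\hat v+\chi D\in H^+_1$. Then $Lv=(1-\chi)L\hat v+2\langle\nabla\chi,\nabla D\rangle+D\Delta\chi$, and hence
\begin{align}\label{eqn:weak}
Q(v,u)=-\int_\Gamma(1-\chi)(L\hat v)\bar u+\int_\Gamma D\langle\nabla\chi,\nabla\bar u\rangle-\int_\Gamma\bar u\langle\nabla\chi,\nabla D\rangle.
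\end{align}
Each layer $\{a\leq t\leq a+1\}$ with $a\leq3T$ has area $O(\ell)$, and $|\nabla\chi|\leq C/(T\ell)$. By the Cauchy--Schwarz inequality and \eqref{eqn:error}--\eqref{eqn:gradients},
\[
|Q(v,u)|\leq C\Bigl(\omega_n\ell^{1/2}+(T\ell)^{3/2}+(\ell/T)^{1/2}\Bigr)\|u\|_*.
\]
This is the second estimate in \eqref{eqn:goal}.

Finally we take $u=v$ in \eqref{eqn:weak}. Since $|v|\leq C\ell(1+t)$ for $t\leq3T$, the first and third integrals are $o(\ell)$. In the second integral $\nabla v=\nabla\hat v+O(1/T)$ and $\int|D||\nabla\chi|=O(\ell)$. So the spherical wings contribute $o(\ell)$. On each of the four toroidal wings $\int\ell\langle\nabla\chi,\nabla t\rangle=2\pi r+o(1)$. By \eqref{eqn:mismatch} and \eqref{eqn:gradients},
\[
Q(v)=8\pi r\kappa^2(1-\log2)\,\ell+o(\ell).
\]
Since $\log2<1$, this proves \eqref{eqn:goal}.
\end{proof}

\subsection{Three more unstable directions}

\begin{lemma}\label{lem:extra}
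For large $n$ we have $I^+_0\geq3$ and $I^-_{n\pm1}\geq2$.
\end{lemma}

\begin{proof}
The functions $n^{-1/2}$, $\nu_4$ and $|x_4|$ lie in $H^+_0$. By \eqref{eqn:total}, $Q(n^{-1/2})\to-16\pi$. The quantities $Q(1,\nu_4)=-2\int\nu_4$ and $Q(1,|x_4|)=-\int(|A|^2+2)|x_4|$ are bounded, the second by \eqref{eqn:curvature}. Let $b\dfn\int_{\T^2}x_4^2>0$. Since $|\nu^\infty_4|=|x_4|$ on $\T^2$, Lemma~\ref{lem:varifold} and \eqref{eqn:curvature} give
\begin{gather*}
Q(|x_4|)=-\int_\Gamma|A|^2x_4^2\to-2b,\qquad Q(\nu_4)=-2\int_\Gamma\nu_4^2\to-2(4\pi+b),\\
\bigl|Q(\nu_4,|x_4|)\bigr|\leq2\int_\Gamma|\nu_4x_4|\to2b.
\end{gather*}
So the matrix of $Q$ on these three functions is negative definite for large $n$.

Let $\zeta_0\geq0$ be a fixed smooth function with compact support which equals $1$ on $[0,2]$. In $H^-_{n+1}$ we consider
\[
u_1\dfn\nu_z,\qquad u_2\dfn n^{1/2}K^{[n+1]},\qquad u_3\dfn n^{-1/2}\zeta_0(t)\sin(n\theta)\,e^{i\theta}\sgn x_3.
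\]
Then $Q(u_1)\to-2\int_{\T^2}|z|^2=-2\pi^2$, $Q(u_2)=0$ and $Q(u_3)=O(1)$. For $m=2,3$ we have $Q(u_1,u_m)=-2\int u_1\bar u_m\to0$, because $|u_m|\leq Cn^{1/2}e^{-ct}$ and $\int_\Gamma e^{-ct}=O(\ell)$. Let $\eta$ be the outward conormal of $P$. Integrating by parts on $P$ and using the symmetries $\varrho$ and $\sigma$, we find
\[
Q(u_2,u_3)=2n^{3/2}\int_{\partial P}\bar u_3\,\partial_\eta K=-8in\sin\Bigl(\frac\pi{2n}\Bigr)\int_{\alpha\cap\{x_3>0\}}\zeta_0(t)\,\partial_\eta K.
\]
The last integral is invariant under scaling. At scale $\ell$ the function $K$ converges to $\nu_Z/\sqrt2$, and $\partial_\eta\nu_Z=\sech X\sech Y>0$ on $M\cap\{Z=\frac\pi2\}$. Hence $Q(u_2,u_3)$ has a nonzero limit. Any limit of the matrix of $Q$ on $u_1,u_2,u_3$ therefore splits into the entry $-2\pi^2$ and a $2\times2$ block with negative determinant. It has two negative eigenvalues, so $I^-_{n-1}=I^-_{n+1}\geq2$ for large $n$.
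\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\ref{main-index}]
If the statement failed, there would be a sequence of admissible counterexamples with $n\to\infty$, and the preceding results would apply to it. For large $n$, Lemmata~\ref{lem:lower} and~\ref{lem:extra} give
\[
\ind(\Gamma_n)=\sum_{\epsilon,j}I^\epsilon_j\geq4n+5.
\]
Corollary~\ref{cor:upper} and Proposition~\ref{prop:tilt} give the following upper bounds for $N^\epsilon_j$.
\[
\begin{array}{c|cccccc}
j&0&\pm1&\pm2&n\pm2&n\pm1&n\\\hline
\epsilon=+1&3&2&1&1&2&2\\
\epsilon=-1&2&1&1&1&2&2
\end{array}
\]
By Lemma~\ref{lem:interpolation} with $j_1=2$ and $j_2=n-2$, we have $N^\epsilon_j=1$ in all remaining cases. Hence
\[
\ind(\Gamma_n)+\nul(\Gamma_n)=\sum_{\epsilon,j}N^\epsilon_j\leq4n+11.
\]
Since $\nul(\Gamma_n)\geq6$, the index is $4n+5$ and the nullity is $6$. This contradiction completes the proof.
\end{proof}

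\end{document}
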